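\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\wM}{\widetilde{M}}
\newcommand{\Mgen}[1]{\operatorname{Mon}\langle #1\rangle}
\newcommand{\Sgen}[1]{\operatorname{Sgp}\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}

\title[Positive cones in hyperbolic groups]{Regular and finitely generated positive cones in hyperbolic and one-relator groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Left-orderable group, positive cone, regular language, hyperbolic group, Anosov flow, one-relator group, isolated order}
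\subjclass[2020]{20F60, 20F67, 20F10, 20F05, 37D20}

\begin{document}

\begin{abstract}
Results of Calegari, Hermiller--\v{S}uni\'c, Su and Alonso--Antol\'in--Brum--Rivas show that negative curvature makes it hard to describe a left order with a finite automaton. They leave open whether a non-elementary hyperbolic group can have a regular positive cone at all. We prove that it can: infinitely many closed hyperbolic $3$-manifold groups have one. This follows from a general result on $\R$-covered Anosov flows, which shows that the elements moving a periodic leaf upwards, together with its stabiliser, form a finitely generated monoid. Submonoids of the same shape were used by Foniqi and Gray to prove undecidability in free-by-cyclic groups. Using Magnus rewriting we also find an infinite family of cusped hyperbolic $3$-manifolds whose fundamental groups have a positive cone generated by two elements, and hence an isolated left order.
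\end{abstract}

\maketitle

\section{Introduction}

A left-invariant total order on a group $G$ is determined by its \emph{positive cone}, the semigroup of elements greater than the identity. Since this set is infinite, it is natural to look for finite descriptions of it. The simplest is a finite generating set. Dubrovina and Dubrovin \cite{DD} found finitely generated cones in the braid groups, and more examples were built by Navas \cite{Navas}, Dehornoy \cite{Deh} and Ito \cite{Ito}. A more flexible description is a finite automaton. A cone is called \emph{regular} if it is the image of a regular language over a finite generating set. Antol\'in, Rivas and Su \cite{ARS} constructed regular cones in many groups, among them wreath products, the Baumslag--Solitar groups $BS(1,n)$ with $n\geq 1$, and direct products of free groups with $\Z$.

In negative curvature the known results point the other way. Calegari \cite{Cal} considered the problem for hyperbolic $3$-manifold groups, and showed that the cone cannot be given by a regular language of geodesics. Su \cite{Su} ruled out regular languages of quasi-geodesics, in every acylindrically hyperbolic group. With no geometric condition on the language, Hermiller and \v{S}uni\'c \cite{HS} proved that a free product has no regular cone. Alonso, Antol\'in, Brum and Rivas \cite{AABR} extended this to non-abelian limit groups, including hyperbolic orientable surface groups, by showing that their cones are never coarsely connected. That obstruction does not apply to all hyperbolic groups, and the following question is left open by these papers.

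\begin{quote}
Is there a non-elementary hyperbolic group with a regular positive cone?
\end{quote}

We answer this question affirmatively. Our starting point is the work of Foniqi and Gray \cite{FG} on submonoid membership. In a free-by-cyclic group with stable letter $t$, they observe that the finitely generated monoid $\Mgen{t,t^{-1},X}$ encodes the submonoid of the fibre generated by all the shifts $t^iXt^{-i}$ \cite[Section 4.3]{FG}. They also exploit the fact that any finite set of elements involves only a finite interval of shifts \cite[Section 3]{FG}. We use the same two observations to generate an order. The shifts of a finite set supply positive steps at every scale, and we show that each positive element can be reached using a finite interval of scales. For closed manifolds there need not be a map onto $\Z$, so the shift is provided by an Anosov flow, and $t$ is replaced by a closed orbit.

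Our results are as follows.
\begin{itemize}
\item Let $G$ be the fundamental group of a closed $3$-manifold with an $\R$-covered Anosov flow, acting on the leaf space by increasing maps. In Theorem~\ref{thm:flow} we show that if $L$ is a leaf with stabiliser $\langle t\rangle\cong\Z$, then $\{g\in G: gL\geq L\}=\Mgen{t,t^{-1},X}$ for a finite set $X$.
\item In Theorem~\ref{thm:regular} we deduce that infinitely many closed hyperbolic $3$-manifold groups have a regular positive cone. This answers the question above.
\item In Theorem~\ref{thm:fg} we prove that $a$ and $b$ generate a positive cone of the one-relator group $\langle a,b\mid a=ba^2(ba)^{m-1}ab\rangle$. For $m\geq4$ this is the fundamental group of a hyperbolic $3$-manifold of finite volume with one cusp. We know of no earlier example of a lattice in $\mathrm{PSL}_2(\mathbb{C})$ with an isolated left order.
\end{itemize}
The groups in the last item contain $\Z^2$. We do not settle whether a non-elementary word-hyperbolic group can have a \emph{finitely generated} cone; see Section~\ref{sec:closed}.

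\section{Preliminaries}

We refer to \cite{LS} for combinatorial group theory and to \cite{FH} for Anosov flows. We write $\Mgen{X}$ and $\Sgen{X}$ for the submonoid and the subsemigroup generated by $X$.

\subsection{Positive cones}
A \emph{positive cone} in a group $G$ is a subsemigroup $P$ such that $G$ is the disjoint union of $P$, $P^{-1}$ and $\{1\}$. It corresponds to the left order in which $g<h$ when $g^{-1}h\in P$. A left order is \emph{isolated} if it is the only one in which the elements of some given finite set are all positive. No cone properly contains another, so a finitely generated cone defines an isolated order.

Let $A$ be a finite monoid generating set for $G$. The cone $P$ is \emph{regular} if it is the image of a regular language under the evaluation map $A^*\to G$. This property does not depend on $A$, since a homomorphic image of a regular language is regular.

\subsection{Anosov flows}
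Let $\phi^s$ be a smooth Anosov flow on a closed connected Riemannian $3$-manifold $M$, and put $G=\pi_1(M)$. We lift the metric, the flow and its invariant foliations to the universal cover $\wM$. Let $\LL$ be the space of weak stable leaves in $\wM$, with quotient map $\pi\colon\wM\to\LL$. The flow is \emph{$\R$-covered} if $\LL$ is homeomorphic to $\R$. We need the following standard facts; see \cite{Bar,Fen,FH}.

\begin{enumerate}
\item[(A1)] The strong unstable foliation is a continuous flow-invariant foliation by $C^1$ curves, transverse to the weak stable foliation. In $\wM$, a strong unstable leaf meets a weak stable leaf at most once. There are $c,\kappa>0$ such that, for $s\geq0$, the map $\phi^s$ multiplies the length of each strong unstable arc by at least $ce^{\kappa s}$.
\item[(A2)] The flow has closed orbits. If $\gamma\subset\wM$ is a lift of a closed orbit and $L$ is its weak stable leaf, then $\gamma$ and $L$ have the same stabiliser in $G$. This stabiliser is infinite cyclic and acts cocompactly on $\gamma$. For each $x\in L$ we have $d(\phi^s x,\gamma)\to0$ as $s\to+\infty$.
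\item[(A3)] An $\R$-covered Anosov flow is transitive \cite{Bar}, and every weak stable leaf of a transitive Anosov flow is dense in $M$ \cite{Pla}.
\end{enumerate}

We also use the following existence theorem.

\begin{theorem}[Fenley \cite{Fen}; see also \cite{FoH}]\label{thm:fenley}
There is a closed hyperbolic $3$-manifold carrying an $\R$-covered Anosov flow.
\end{theorem}

\subsection{One-relator monoids}
In Section~\ref{sec:fg} we shall need one case of Adian's embedding theorem.

\begin{theorem}[Adian \cite{Adian}]\label{thm:adian}
Let $u,v\in A^*$ be nonempty words with different first letters and different last letters. Then the monoid with presentation $\langle A\mid u=v\rangle$ embeds naturally in the group with the same presentation.
\end{theorem}

The relation cannot be applied to the empty word. So under these hypotheses no nonempty word of $A^*$ represents the identity of the group.

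\section{Finitely generated submonoids from Anosov flows}\label{sec:flow}

In this section we prove the general result behind our regular cones. It concerns the order on an orbit of leaves, and does not assume that the manifold is hyperbolic.

\begin{theorem}\label{thm:flow}
Let $M$ be a closed connected $3$-manifold with an $\R$-covered Anosov flow, and suppose that $G=\pi_1(M)$ preserves the orientation of $\LL\cong\R$. Let $L\in\LL$ contain a lift of a closed orbit, and let $\langle t\rangle$ be its stabiliser. Then there is a finite set $X\subseteq G$, with $xL>L$ for all $x\in X$, such that
\[
\{g\in G: gL\geq L\}=\Mgen{t,t^{-1},X}.
\]
\end{theorem}

We divide the proof into three lemmas, and keep the following notation throughout the section. Let $\gamma\subset L$ be the given lift, and let $V=\{gL:g\in G\}$. By (A3), $V$ is dense in $\LL$. For $v=gL\in V$ put $\gamma_v=g\gamma$, which is well defined by (A2).

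By (A1), $\pi$ is strictly monotone on each strong unstable leaf. We orient these leaves so that $\pi$ is increasing. For $x\in\wM$ and $r\in\R$, let $x+r$ be the point at signed arc length $r$ from $x$ along its strong unstable leaf. This depends continuously on $(x,r)$ and commutes with the action of $G$. Since $\pi\circ\phi^s=\pi$, the flow preserves the orientations just chosen.

The first lemma says that members of $V$ can be found at unit scale near any point.

\begin{lemma}\label{lem:dense}
There is $R>0$ such that for every $x\in\wM$ some $v\in V$ satisfies
\[
\pi(x)<v<\pi(x+\tfrac15)\quad\text{and}\quad d(x,\gamma_v)<R.
\]
\end{lemma}

\begin{proof}
For $R>0$ let $U_R$ be the set of $x$ for which such a $v$ exists. For fixed $v$ both conditions are open in $x$, so $U_R$ is open. It is $G$-invariant and increases with $R$. The density of $V$ shows that the sets $U_R$ cover $\wM$. Since $M$ is compact, one of them equals $\wM$.
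\end{proof}

Fix such an $R$. Choose $\tau>0$ with $ce^{\kappa\tau}\geq3$, let $B$ be the maximum speed of the flow, and put
\[
D=2R+3+\tau B.
\]

\begin{mydef}
A \emph{step} is a pair $u<v$ in $V$ with $d(\gamma_u,\gamma_v)\leq D$. A \emph{chain} from $u$ to $v$ is a finite sequence $u=w_0<w_1<\dots<w_r=v$ in which each consecutive pair is a step.
\end{mydef}

The next lemma is the main point. We approach each end of an unstable arc through successively smaller scales. The contraction inside stable leaves allows us to stop after finitely many of them. This is in the spirit of the usual coding by Markov partitions, although no partition is needed.

\begin{lemma}\label{lem:local}
Let $u<v$ be members of $V$ that meet a common strong unstable leaf. Then there is a chain from $u$ to $v$.
\end{lemma}

\begin{proof}
Choose $p\in u$ and $q\in v$ on that leaf. The length of the image under $\phi^s$ of the arc from $p$ to $q$ is continuous in $s$. By (A1) it tends to $0$ as $s\to-\infty$ and to $\infty$ as $s\to+\infty$. After flowing we may therefore assume that $q=p+1$.

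For $n\geq0$ put $p_n=\phi^{n\tau}(p)$ and $q_n=\phi^{n\tau}(q)$. Applying Lemma~\ref{lem:dense} at the points $p_n+\frac15$ and $q_n-\frac25$ gives $u_n,v_n\in V$ with
\begin{align*}
\pi(p_n+\tfrac15)&<u_n<\pi(p_n+\tfrac25), & d(p_n,\gamma_{u_n})&<R+1,\\
\pi(q_n-\tfrac25)&<v_n<\pi(q_n-\tfrac15), & d(q_n,\gamma_{v_n})&<R+1.
\end{align*}
By the choice of $\tau$ we have $\phi^\tau(q_n-\frac15)=q_{n+1}-r$ for some $r\geq\frac35$. Hence
\[
v_n<\pi(q_n-\tfrac15)=\pi(q_{n+1}-r)<\pi(q_{n+1}-\tfrac25)<v_{n+1}.
\]
Also $v_n<\pi(q_n)=v$. In the same way $u<u_{n+1}<u_n$. Finally $q-\frac25=p+\frac35$, so $u_0<v_0$. Thus for every $N$,
\begin{equation}\label{eq:chain}
u<u_N<\dots<u_1<u_0<v_0<v_1<\dots<v_N<v.
\end{equation}

It remains to bound the distances. Since $d(q_n,q_{n+1})\leq\tau B$, we have
\[
d(\gamma_{v_n},\gamma_{v_{n+1}})\leq 2R+2+\tau B\leq D,
\]
and the same bound holds for $u_n$ and $u_{n+1}$. Since $d(p,q)\leq1$, we have $d(\gamma_{u_0},\gamma_{v_0})\leq2R+3\leq D$. By (A2) we can choose $N$ so large that $d(p_N,\gamma_u)\leq1$ and $d(q_N,\gamma_v)\leq1$. Then $d(\gamma_u,\gamma_{u_N})$ and $d(\gamma_{v_N},\gamma_v)$ are at most $R+2$. For this $N$ the sequence \eqref{eq:chain} is a chain.
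\end{proof}

The length of this chain depends on $u$ and $v$, but the constant $D$ does not. We now remove the assumption on $u$ and $v$.

\begin{lemma}\label{lem:global}
For all $u<v$ in $V$ there is a chain from $u$ to $v$.
\end{lemma}

\begin{proof}
The open intervals $\bigl(\pi(x-1),\pi(x+1)\bigr)$, for $x\in\wM$, cover the compact interval $[u,v]\subset\LL\cong\R$. This cover has a Lebesgue number and $V$ is dense. So there are $u=w_0<\dots<w_r=v$ in $V$ such that each consecutive pair lies in a single interval of the cover. Such a pair meets a common strong unstable leaf. Apply Lemma~\ref{lem:local} to each pair and concatenate the resulting chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
Let $J\subset\gamma$ be a compact arc whose translates under $\langle t\rangle$ cover $\gamma$, and put
\[
X=\{x\in G: xL>L \text{ and } d(J,xJ)<D+1\}.
\]
This set is finite because $G$ acts properly discontinuously on $\wM$.

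If $gL\geq L$ and $hL\geq L$, then $ghL\geq gL\geq L$. So $\{g:gL\geq L\}$ is a monoid, and it contains $t$, $t^{-1}$ and $X$.

Conversely, suppose that $gL\geq L$. If $gL=L$ then $g\in\langle t\rangle$. Otherwise Lemma~\ref{lem:global} gives a chain $g_0L<g_1L<\dots<g_rL$, where we may take $g_0=1$ and $g_r=g$. Then $g=h_1\cdots h_r$, where $h_i=g_{i-1}^{-1}g_i$ satisfies $h_iL>L$ and $d(\gamma,h_i\gamma)\leq D$. For each $i$ there are integers $j,k$ with $d(t^jJ,h_it^kJ)<D+1$. The element $t^{-j}h_it^k$ also moves $L$ upwards, so it lies in $X$. Hence $h_i\in\langle t\rangle X\langle t\rangle$ for each $i$, and $g\in\Mgen{t,t^{-1},X}$.
\end{proof}

\section{Hyperbolic groups with regular positive cones}\label{sec:regular}

We now turn the submonoid of the previous section into a regular cone and answer the question from the introduction.

\begin{theorem}\label{thm:regular}
There are infinitely many closed hyperbolic $3$-manifolds whose fundamental groups have a regular positive cone. In particular, there is a non-elementary hyperbolic group with a regular positive cone.
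\end{theorem}

This is a consequence of the following statement.

\begin{prop}\label{prop:cone}
Under the hypotheses of Theorem~\ref{thm:flow}, the set
\[
P=\{g\in G:gL>L\}\cup\{t^n:n\geq1\}
\]
is a regular positive cone in $G$.
\end{prop}

\begin{proof}
The set $\{g:gL>L\}$ is a semigroup, and it is preserved by multiplication by $t^{\pm1}$ on either side. So $P$ is a semigroup. Each $g\in G$ satisfies exactly one of $gL>L$, $g^{-1}L>L$ and $g\in\langle t\rangle$. As $t$ has infinite order, $P$ is a positive cone.

Let $X$ be given by Theorem~\ref{thm:flow}, and put $C=X\cup\{t,t^{-1}\}$. A word over $C$ moves $L$ upwards if it contains a letter of $X$, and fixes $L$ otherwise. By Theorem~\ref{thm:flow}, every element that moves $L$ upwards is represented by a word over $C$. Therefore $P$ is the image of the regular language
\[
C^*XC^*\ \cup\ \{t^n:n\geq1\}
\]
over the finite monoid generating set $C\cup C^{-1}$ of $G$.
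\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Let $M$ be a manifold as in Theorem~\ref{thm:fenley}. The lift of its flow to a finite cover is again $\R$-covered, since the universal cover is unchanged. After passing to a cover of degree at most two, we may assume that $\pi_1(M)$ preserves the orientation of $\LL$. Proposition~\ref{prop:cone} then applies to $M$ and to all of its finite covers. The group $\pi_1(M)$ is infinite and residually finite, so these covers have unbounded volume. Their fundamental groups are cocompact lattices acting on hyperbolic $3$-space, and so are non-elementary hyperbolic groups.
\end{proof}

\begin{remark}
Ordering a $3$-manifold group through its action on a leaf space is a standard construction; see \cite{BRW}. What is new here is the regularity of the order. The closest earlier examples we know are the regular cones on $BS(1,n)$ in \cite{ARS}, which come from affine actions on the line. By \cite{Su}, the words in our language cannot all be quasi-geodesics with uniform constants when $M$ is hyperbolic. So Theorem~\ref{thm:regular} also shows that the quasi-geodesic hypothesis cannot be removed from Su's theorem, even for hyperbolic groups.
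\end{remark}

\section{Finitely generated cones in free-by-cyclic one-relator groups}\label{sec:fg}

The cones above are described using both $t$ and $t^{-1}$. In this section we give examples where a defining relation makes the inverse letter unnecessary, so that the cone is finitely generated. Here the shift is an automorphism of a free group, exactly as in \cite{FG}.

\begin{theorem}\label{thm:fg}
For $m\geq1$ let
\[
G_m=\langle a,b\mid a=ba^2(ba)^{m-1}ab\rangle .
\]
Then $\Sgen{a,b}$ is a positive cone in $G_m$, and so $G_m$ has an isolated left order. For $m\geq4$, the groups $G_m$ are fundamental groups of pairwise distinct hyperbolic once-punctured torus bundles.
\end{theorem}

\begin{remark}
Presentations of the form $a=bwb$ were studied systematically by Dehornoy \cite{Deh}, and the shortest members of this family are within the range of his computer experiments. From his work we take the strategy of proving that any two positive words are comparable under division. Lemma~\ref{lem:bound} below plays the role of his domination arguments.
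\end{remark}

\subsection{Magnus rewriting}
Fix $m\geq1$, and put $a_j=b^{-j}(ab)b^{j}$ for $j\in\Z$. In the generators $a_0$ and $b$, the defining relation becomes
\[
a_0=(ba_0b^{-1})\,a_0^m\,(b^{-1}a_0b).
\]
The relator has exponent sum zero in $b$. Hence $G_m=N\rtimes\langle b\rangle$, where Magnus rewriting gives
\begin{equation}\label{eq:N}
N=\langle\, a_j\ (j\in\Z)\mid a_j=a_{j-1}a_j^ma_{j+1}\ (j\in\Z)\,\rangle .
\end{equation}

\begin{lemma}\label{lem:bundle}
If $m\geq4$, then $G_m$ is the fundamental group of a once-punctured torus bundle with a complete hyperbolic metric of finite volume.
\end{lemma}

\begin{proof}
In each relation of \eqref{eq:N}, the letters of least and greatest index occur exactly once. Eliminating generators upwards and downwards shows that $N$ is free on $a_0,a_1$. Conjugation by $b$ induces the automorphism
\[
a_0\mapsto a_1,\qquad a_1\mapsto a_1^{-m}a_0^{-1}a_1 .
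\]
On the abelianisation this has determinant $1$ and trace $1-m$. By Nielsen's theorem it is induced by an orientation-preserving homeomorphism of the once-punctured torus. By Thurston's theorem the mapping torus is hyperbolic when the trace has absolute value greater than $2$; see \cite{Gue}.
\end{proof}

\subsection{The submonoid generated by the orbit of $a_0$}
Let $S=\Sgen{a_j:j\in\Z}\leq N$. For $u,v\in N$ write $u\preceq v$ if $u^{-1}v\in S\cup\{1\}$. This relation is reflexive, transitive and invariant under left multiplication. We call $u$ and $v$ \emph{comparable} if $u\preceq v$ or $v\preceq u$. Put $W_j=a_j^ma_{j+1}$. Then $a_j=a_{j-1}W_j$, so for $i<j$ we have
\begin{equation}\label{eq:quot}
a_i^{-1}a_j=W_{i+1}W_{i+2}\cdots W_j .
\end{equation}
In particular $a_i\preceq a_j$ whenever $i\leq j$.

\begin{mydef}
A word over $\{a_j:j\in\Z\}$ is \emph{tame} if it has
\begin{enumerate}
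\item[(T1)] no factor $a_ia_j$ with $j\geq i+2$, and
\item[(T2)] no factor $a_ia_{i+1}^ea_{i+2}$ with $1\leq e\leq m$.
\end{enumerate}
\end{mydef}

Single letters are tame, and so are all factors of a tame word.

\begin{lemma}\label{lem:bound}
If $w$ is a tame word with first letter $a_i$, then $w\preceq a_{i+1}$.
\end{lemma}

\begin{proof}
We use induction on the length of $w$. Write $w=a_iw'$. Since $a_{i+1}=a_iW_{i+1}$, it is enough to show that $w'\preceq W_{i+1}=a_{i+1}^ma_{i+2}$. Write $w'=a_{i+1}^ew''$ with $e\geq0$ maximal.

Suppose that $e>m$. Then $w'=a_{i+1}^mv$ for a tame word $v$ beginning with $a_{i+1}$. By induction $v\preceq a_{i+2}$, as required.

Suppose that $e\leq m$. If $w''$ is empty, then $w'$ is a prefix of $W_{i+1}$. Otherwise (T1), (T2) and the maximality of $e$ show that $w''$ begins with $a_j$ for some $j\leq i$. By induction,
\[
w''\preceq a_{j+1}\preceq a_{i+1}\preceq a_{i+2}.
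\]
If $e<m$ this gives $w'\preceq a_{i+1}^{e+1}\preceq W_{i+1}$. If $e=m$ it gives $w'\preceq a_{i+1}^ma_{i+2}$.
\end{proof}

\begin{lemma}\label{lem:divide}
If $w$ is a tame word with first letter $a_j$, and $i\leq j$, then $a_i^{-1}w$ is represented by a tame word.
\end{lemma}

\begin{proof}
Write $w=a_jw'$. If $i=j$ we take $w'$. If $i<j$, then by \eqref{eq:quot} the element $a_i^{-1}w$ is represented by $zw'$, where
\[
z=W_{i+1}\cdots W_j=a_{i+1}^m\,a_{i+2}^{m+1}\cdots a_j^{m+1}\,a_{j+1}.
\]
(When $j=i+1$ this means $z=a_j^ma_{j+1}$.) The word $z$ is tame, because every run of equal letters other than the first and the last has length $m+1$. The first letter of $w'$, if there is one, has index at most $j+1$. So $zw'$ satisfies (T1).

A factor forbidden by (T2) would have to meet both $z$ and $w'$. It cannot begin with the last letter of $z$, since $w'$ does not begin with $a_{j+2}$. It therefore has the form $a_ja_{j+1}^ea_{j+2}$ with $1\leq e\leq m$, and $w$ begins with $a_ja_{j+1}^{e-1}a_{j+2}$. This contradicts (T1) if $e=1$, and (T2) if $e>1$.
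\end{proof}

\begin{lemma}\label{lem:total}
We have $N=S\cup S^{-1}\cup\{1\}$.
\end{lemma}

\begin{proof}
First we show that a tame word $w$ is comparable with any word $v$ in the letters $a_j$. We use induction on the length of $v$, and may assume that both words are nonempty. Let $w$ begin with $a_j$, and write $v=a_iv'$. If $i>j$, then Lemma~\ref{lem:bound} gives $w\preceq a_{j+1}\preceq a_i\preceq v$. If $i\leq j$, then $a_i^{-1}w$ is represented by a tame word by Lemma~\ref{lem:divide}. By induction it is comparable with $v'$, so $w$ is comparable with $v$.

Next we show that any two words $u,v$ in the letters $a_j$ are comparable, by induction on the length of $u$. Write $u=a_iu'$. The tame word $a_i$ is comparable with $v$. If $v\preceq a_i$, then $v\preceq u$. Otherwise $a_i^{-1}v\in S\cup\{1\}$, and this element is comparable with $u'$ by induction. So $v$ is comparable with $u$.

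Put $T=S\cup S^{-1}\cup\{1\}$. We have proved that $S^{-1}S\subseteq T$. Reversing words and replacing each $a_j$ by $a_{-j}$ permutes the relations in \eqref{eq:N}. It therefore defines an anti-automorphism of $N$ preserving $S$, and so $SS^{-1}\subseteq T$ as well. Thus $T$ is closed under products and inverses. It contains the generators of $N$, so $T=N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fg}]
Let $P=\Sgen{a,b}$. By Theorem~\ref{thm:adian} we have $1\notin P$, so $P$, $P^{-1}$ and $\{1\}$ are pairwise disjoint.

Let $P_a\subseteq P$ be the set of elements represented by a positive word that contains the letter $a$. The defining relation gives
\[
b^{-1}a=a^2(ba)^{m-1}ab,\qquad ab^{-1}=ba^2(ba)^{m-1}a .
\]
Multiply a positive word containing $a$ by $b^{-1}$ on either side. We can then cancel a letter $b$ or apply one of these identities, and obtain another such word. Hence the semigroup $P_a$ is preserved by multiplication by $b^{\pm1}$ on both sides. In particular it contains every $a_j$, and so $\langle b\rangle S\langle b\rangle\subseteq P_a$.

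Write $g\in G_m$ as $nb^i$ with $n\in N$, and apply Lemma~\ref{lem:total}. If $n\in S$, then $g\in P$. If $n\in S^{-1}$, then $g^{-1}=b^{-i}n^{-1}\in P$. If $n=1$, then $g$ is a power of $b$ and so lies in $P\cup P^{-1}\cup\{1\}$. This proves that $P$ is a positive cone.

The last assertion follows from Lemma~\ref{lem:bundle}. The groups are pairwise non-isomorphic because $G_m$ has abelianisation $\Z\oplus\Z/(m+1)\Z$.
\end{proof}

\subsection{Closed manifolds}\label{sec:closed}
For the closed manifolds of Theorem~\ref{thm:regular} we obtain a finitely generated monoid $Q$ with $Q\cup Q^{-1}=G$, but its group of units is infinite cyclic. In Theorem~\ref{thm:fg} the units are eliminated, but the manifolds have a cusp. We have not been able to combine the two properties, so the following question remains open.

\begin{question}
Is there a non-elementary word-hyperbolic group with a finitely generated positive cone?
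\end{question}

By Theorem~\ref{thm:regular}, a negative answer would have to use more than the regularity of the cone.

\end{document}
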